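\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Double roots via reduction modulo a prime]{Double roots of random integer polynomials via reduction modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Feldheim and Sen on double roots of a random polynomial of degree $n$ with bounded i.i.d.\ integer coefficients. Reduction modulo one prime of size about $n^{1/5}$ leaves only a fixed finite set of possible double roots, which are then treated one at a time. The proof applies to every non-constant bounded coefficient law, with no restriction on its atoms. It shows that a double root outside $\{0,1,-1\}$ has probability $O(n^{-4})$.
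\end{abstract}

\maketitle

\section{Introduction}

Fix a probability law on $\Z$, draw $\xi_0,\xi_1,\dots$ independently from it, and form
\[
P(x)=P_n(x):=\sum_{j=0}^n\xi_jx^j .
\]
Call $\alpha\in\C$ a \emph{double root} of $P$ if $P(\alpha)=P'(\alpha)=0$. For laws on $\{-1,0,1\}$ with all atoms smaller than $1/\sqrt3$, Peled, Sen and Zeitouni~\cite{PSZ} proved that the points $0,\pm1$ account for the probability of a double root, up to $o(n^{-2})$. Feldheim and Sen~\cite[Theorem~1.1]{FS} reached the same conclusion for all bounded laws with atoms at most $\frac12$, and showed that the probability is $O(n^{-2})$ when there is no atom at $0$. The purpose of this note is to give a simpler proof of their theorem. It comes out in the following stronger form.

\begin{theorem}\label{thm:main}
Assume that $|\xi_0|\le M$ almost surely for some integer $M$, and that
\[
\rho:=\max_{a\in\Z}\Pro(\xi_0=a)<1 .
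\]
Then, as $n\to\infty$,
\begin{equation}\label{eq:main}
\Pro\big(P\text{ has a double root}\big)=\Pro\big(P\text{ has a double root in }\{0,1,-1\}\big)+O(n^{-4}).
\end{equation}
If in addition $\Pro(\xi_0=0)=0$, then the left-hand side of \eqref{eq:main} is $O(n^{-2})$.
\end{theorem}

Some comments on the statement and on earlier work are in order.

\begin{enumerate}
\item The theorem of \cite{FS} is the case $\rho\le\frac12$, with $o(n^{-2})$ in place of $O(n^{-4})$. Its authors expected the restriction on the atoms to be unnecessary, and Theorem~\ref{thm:main} confirms this for bounded laws.

\item The proof in \cite{FS} follows \cite{PSZ} and an idea of Filaseta and Konyagin~\cite{FK} in studying square divisors of the integers $P(\pm2)$. This requires a delicate anti-concentration bound \cite[Theorem~1.2]{FS}, and it excludes only roots of degree above $C\log n$. Smaller degrees call for Dubickas's count of polynomials of small house, the inverse Littlewood--Offord theorems of Tao--Vu and Nguyen--Vu, and the inequalities of Hal\'asz and S\'ark\"ozy--Szemer\'edi. None of these results is used or reproved here. Besides basic algebra and Fourier inversion, we need only Bertrand's postulate.

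\item Among later results, Michelen and Yakir~\cite{MY} showed analytically that the probability of a double root tends to zero for centered sub-Gaussian laws with no atom at $0$. Kogler~\cite{Ko} proved that the non-cyclotomic part of a random $0,1$ polynomial is irreducible with very high probability. Neither statement contains the theorem of \cite{FS}.

\item Reduction modulo primes is standard in work on irreducibility and Galois groups of random polynomials; see \cite{BV,BKK,BBK}. Our two finite-field tools are also known. The Fourier bound of Lemma~\ref{lem:fourier} is of the kind used in \cite[Lemma~3]{Por} and \cite{BKK,HPX}. Conditioning on the derivative in characteristic $p$, as in Lemma~\ref{lem:large}, is a device of Poonen~\cite{Po03,Po04}. Bazlov~\cite{Ba} combined the two to find the probability that a random polynomial over a finite field is squarefree, and hers is the closest work to Section~\ref{sec:modp}. Our contribution is to see that these tools, applied with a growing prime and to divisors that need not be irreducible, reduce the problem over $\Z$ to finitely many points.
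\end{enumerate}

The proof rests on the following estimate, in which a bar denotes reduction modulo~$p$.

\begin{proposition}\label{prop:modp}
Fix $D\ge1$. Under the assumptions of Theorem~\ref{thm:main}, if $p$ is a sufficiently large prime and $p^5\le n\le(2p)^5$, then
\[
\Pro\big(g^2\mid\bar P\text{ for some }g\in\F_p[x]\text{ with }g(0)\ne0\text{ and }\deg g\ge D\big)=O(p^{-D}).
\]
\end{proposition}

Section~\ref{subs:overview} derives Theorem~\ref{thm:main} from four lemmata. Proposition~\ref{prop:modp} is proved in Section~\ref{sec:modp}, and the four lemmata in Sections~\ref{sec:high}--\ref{sec:unity}.

\subsection{Proof overview}\label{subs:overview}

\noindent{\bf Preliminaries.} The assumptions of Theorem~\ref{thm:main} are in force throughout. Constants may depend on the law of $\xi_0$ and on the fixed parameters $D$ and $\alpha$, but not on $n$ or $p$.

For an algebraic number $\alpha$, let $f_\alpha\in\Z[x]$ be its minimal polynomial, scaled to have coprime coefficients and positive leading coefficient, and put $\deg(\alpha):=\deg f_\alpha$. By Gauss's lemma, $f_\alpha$ divides in $\Z[x]$ every integer polynomial vanishing at $\alpha$. Since $\alpha$ is a simple root of $f_\alpha$, the square $f_\alpha^2$ divides every integer polynomial with a double root at $\alpha$.

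Write $e(\theta):=e^{2\pi i\theta}$ and $\psi(\theta):=|\E\,e(\theta\xi_0)|$. Choose two atoms $a<b$ of the law, and set $q:=b-a\le2M$ and $\kappa:=\Pro(\xi_0=a)\Pro(\xi_0=b)>0$. Then
\[
\psi(\theta)^2=\E\cos2\pi\theta(\xi_0-\xi_1)\le1-2\kappa(1-\cos2\pi q\theta),
\]
and therefore
\begin{equation}\label{eq:psi}
\psi(\theta)\le\exp\big(-\kappa(1-\cos2\pi q\theta)\big).
\end{equation}
We shall also use the elementary inequality
\begin{equation}\label{eq:cos}
1-\cos2\pi y\ge8y^2\qquad\text{for }|y|\le\tfrac12 .
\end{equation}

\noindent{\bf Main lemmata.} The first lemma, a quick consequence of Proposition~\ref{prop:modp}, excludes all degrees above a \emph{constant}.

\begin{lemma}[high degree]\label{lem:high}
For every fixed $D\ge2$,
\[
\Pro\big(P\not\equiv0\text{ and }P\text{ has a double root }\alpha\text{ with }\deg(\alpha)\ge D\big)=O(n^{-D/5}).
\]
\end{lemma}

Because the threshold does not grow with $n$, there is no need to count the remaining algebraic numbers. It is enough to know that there are finitely many.

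\begin{lemma}[finitely many candidates]\label{lem:finite}
For $H,D\ge1$, let $A(H,D)$ be the set of algebraic numbers of degree less than $D$ which are roots of some nonzero integer polynomial, of any degree, with coefficients in $[-H,H]$. Then $A(H,D)$ is finite.
\end{lemma}

The last two lemmata each concern a single fixed point.

\begin{lemma}[roots of infinite order]\label{lem:infinite}
If $\alpha$ is algebraic and is neither $0$ nor a root of unity, then $\Pro(P(\alpha)=0)\le e^{-cn}$ for some $c>0$.
\end{lemma}

\begin{lemma}[roots of unity]\label{lem:unity}
If $\alpha$ is a root of unity, then
\[
\Pro\big(P(\alpha)=P'(\alpha)=0\big)=O\big(n^{-2\deg(\alpha)}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Pro(P\equiv0)\le\rho^{n+1}$. By Lemma~\ref{lem:high} with $D=20$, outside an event of probability $O(n^{-4})$ all double roots of $P$ lie in $A(M,20)$. This set is finite by Lemma~\ref{lem:finite}, and it does not depend on $n$. Each of its elements other than $0,\pm1$ is a double root with probability $O(n^{-4})$. This follows from Lemma~\ref{lem:infinite} if the element is not a root of unity, and from Lemma~\ref{lem:unity} otherwise, since its degree is then at least $2$. A union bound gives \eqref{eq:main}.

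If $\Pro(\xi_0=0)=0$, then almost surely $P(0)\ne0$. By Lemma~\ref{lem:unity}, each of $1$ and $-1$ is a double root with probability $O(n^{-2})$. This proves the second assertion.
\end{proof}

The same argument with $D=10(d+1)$ gives the refinement mentioned in the second remark after \cite[Theorem~1.1]{FS}: if $0$ and all roots of unity of degree at most $d$ are admitted in the main term, then the error is $O(n^{-2d-2})$.

\section{Square divisors of $P$ modulo $p$}\label{sec:modp}

Here we prove Proposition~\ref{prop:modp}. Let $p>\max(2M,D)$ be a prime with $p^5\le n\le(2p)^5$. Then $p\nmid q$, and each $\xi_j$ is determined by its residue modulo $p$.

\subsection{Divisors of small degree}

\begin{lemma}\label{lem:fourier}
If $h\in\F_p[x]$ has degree $m$ with $1\le m\le4p$, and $h(0)\ne0$, then
\[
\Pro(h\mid\bar P)\le p^{-m}+e^{-\kappa p^2}.
\]
\end{lemma}

\begin{proof}
Let $\lambda$ range over the $p^m$ linear functionals on the $\F_p$-vector space $R:=\F_p[x]/(h)$. By orthogonality of characters and independence,
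\[
\Pro(h\mid\bar P)=p^{-m}\sum_\lambda\E\,e\big(\lambda(\bar P)/p\big)\le p^{-m}\sum_\lambda\prod_{j=0}^n\psi\big(\lambda(x^j)/p\big).
\]
The term $\lambda=0$ contributes $p^{-m}$. Since $h(0)\ne0$, the element $x$ is invertible in $R$, so any $m$ consecutive powers of $x$ form a basis of $R$. Hence for $\lambda\ne0$ there are at least $\lfloor n/m\rfloor\ge p^4/8$ indices $j\le n$ with $\lambda(x^j)\ne0$. For each of them, $q\lambda(x^j)/p$ is at distance at least $1/p$ from $\Z$, so \eqref{eq:psi} and \eqref{eq:cos} bound the corresponding factor by $e^{-8\kappa/p^2}$. The product is thus at most $e^{-\kappa p^2}$.
\end{proof}

\subsection{Irreducible divisors of large degree}

\begin{lemma}\label{lem:large}
With probability at least $1-(n+1)\rho^{p-1}$, there is no irreducible $g\in\F_p[x]$ with $\deg g\ge p$ and $g^2\mid\bar P$.
\end{lemma}

\begin{proof}
Condition on all coefficients other than $\xi_0,\xi_p,\xi_{2p},\dots,\xi_{(p-1)p}$. This determines $\bar P'$, because $x^{\ell p}$ has derivative zero in characteristic $p$. The event $\bar P'\equiv0$ forces $\xi_1=\dots=\xi_{p-1}=0$, so it has probability at most $\rho^{p-1}$. Suppose that $\bar P'\not\equiv0$.

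If $g$ is as in the statement, then any root $\beta$ of $g$ in an algebraic closure of $\F_p$ has degree at least $p$ over $\F_p$ and satisfies $\bar P(\beta)=\bar P'(\beta)=0$. As $\bar P'$ is now fixed and nonzero, there are at most $n$ candidates for $\beta$. For each candidate,
\[
\bar P(\beta)=\sum_{\ell=0}^{p-1}\bar\xi_{\ell p}\,\beta^{\ell p}+\gamma=\Big(\sum_{\ell=0}^{p-1}\bar\xi_{\ell p}\,\beta^{\ell}\Big)^p+\gamma,
\]
where $\gamma$ is determined by the conditioning. The map $y\mapsto y^p$ is injective, and $1,\beta,\dots,\beta^{p-1}$ are linearly independent over $\F_p$. So at most one value of $(\xi_{\ell p})_{0\le\ell<p}$ gives $\bar P(\beta)=0$, and this value has probability at most $\rho^p$. The total probability of failure is at most $\rho^{p-1}+n\rho^p$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:modp}}

Suppose that $g^2\mid\bar P$, with $g(0)\ne0$ and $\deg g\ge D$. If $g$ has an irreducible factor of degree at least $p$, then the exceptional event of Lemma~\ref{lem:large} occurs. Otherwise, multiply together the monic irreducible factors of $g$, with multiplicity and one at a time, and stop as soon as the degree is at least $D$. This produces a monic $g_0$ with
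\[
g_0^2\mid\bar P,\qquad g_0(0)\ne0,\qquad D\le\deg g_0\le D+p\le2p .
\]
There are $p^k$ monic polynomials of degree $k$. Applying Lemma~\ref{lem:fourier} with $h=g_0^2$, we bound the probability in the proposition by
\[
(n+1)\rho^{p-1}+\sum_{k=D}^{2p}p^k\big(p^{-2k}+e^{-\kappa p^2}\big)\le(32p^5+1)\rho^{p-1}+2p^{-D}+2p^{2p}e^{-\kappa p^2}.
\]
The first and last terms on the right decay exponentially in $p$, so the bound is $O(p^{-D})$. \qed

\section{High algebraic degree}\label{sec:high}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
Let $n$ be large. Bertrand's postulate gives a prime $p$ with $\frac12n^{1/5}\le p\le n^{1/5}$, and in particular $p>M$.

Suppose that $P\not\equiv0$ has a double root $\alpha$ with $\deg(\alpha)\ge D\ge2$. Then $f_\alpha^2\mid P$ in $\Z[x]$ and $f_\alpha(0)\ne0$. The leading and constant coefficients of $f_\alpha$ divide, respectively, the highest and the lowest nonzero coefficients of $P$. These are at most $M$ in absolute value, so none of the four is divisible by $p$. Thus $g:=\bar f_\alpha$ satisfies $\deg g\ge D$, $g(0)\ne0$ and $g^2\mid\bar P$. By Proposition~\ref{prop:modp}, this has probability $O(p^{-D})=O(n^{-D/5})$.
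\end{proof}

\section{Bounded algebraic degree}\label{sec:bounded}

Lemma~\ref{lem:finite} is a standard observation of Northcott type, which also appears in \cite[Section~6]{FS}. For Lemma~\ref{lem:infinite} we keep only every $k$th coefficient random, as in \cite{PSZ,FS}. We find a suitable $k$ by a second use of Lemma~\ref{lem:finite}, which makes the position of $\alpha$ relative to the unit circle irrelevant.

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Let $\alpha\in A(H,D)$ be a root of $Q$, an integer polynomial of degree $N$ with coefficients in $[-H,H]$. Since $f_\alpha\mid Q$ in $\Z[x]$, the leading coefficient of $f_\alpha$ is at most $H$. If $|z|\ge H+1$, then
\[
|Q(z)|\ge|z|^N-H\,\frac{|z|^N-1}{|z|-1}>0,
\]
so all roots of $f_\alpha$ have modulus less than $H+1$. The coefficients of $f_\alpha$ are therefore integers of absolute value at most $H(H+2)^D$. This leaves finitely many choices for $f_\alpha$.
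\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:infinite}]
The powers $\alpha,\alpha^2,\alpha^3,\dots$ are distinct, and all have degree at most $\deg(\alpha)$. By Lemma~\ref{lem:finite}, some power $\alpha^k$ lies outside $A(2M,\deg(\alpha)+1)$. It is then a root of no nonzero integer polynomial with coefficients in $[-2M,2M]$. Consequently the sum $\sum_{0\le\ell\le n/k}\xi_{\ell k}(\alpha^k)^\ell$ determines all the coefficients that occur in it. Conditioning on the other coefficients gives $\Pro(P(\alpha)=0)\le\rho^{\lfloor n/k\rfloor+1}\le\rho^{n/k}$.
\end{proof}

\section{Roots of unity}\label{sec:unity}

We first treat the point $1$. Estimates of the following type are known (see the local limit theorem in \cite{PSZ}, and \cite[Lemma~A.5]{DNV}), and we give a direct proof.

\begin{lemma}\label{lem:local}
There is a constant $C$ such that for all $N\ge2$ and $u,v\in\Z$,
\[
\Pro\Big(\sum_{j=0}^{N-1}\xi_j=u,\ \sum_{j=0}^{N-1}j\xi_j=v\Big)\le CN^{-2}.
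\]
\end{lemma}

\begin{proof}
By Fourier inversion, the probability is at most the integral of $\prod_{j<N}\psi(s+jt)$ over $(\R/\Z)^2$. Apply \eqref{eq:psi}, and note that $(s,t)\mapsto(qs,qt)$ preserves the uniform measure on $(\R/\Z)^2$. Then, for each $t\in[-\frac12,\frac12]$, replace $s$ by $s-\frac{N-1}2t$. This gives the upper bound
\[
\int_{-1/2}^{1/2}\int_{-1/2}^{1/2}\exp\Big(-\kappa\big(N-K(t)\cos2\pi s\big)\Big)\,ds\,dt,
\]
where
\[
K(t):=\sum_{j=0}^{N-1}\cos\Big(2\pi\big(j-\tfrac{N-1}2\big)t\Big)=\frac{\sin\pi Nt}{\sin\pi t}.
\]
If $|t|\ge1/N$, then $|K(t)|\le1/(2|t|)\le N/2$, so the integrand is at most $e^{-\kappa N/2}$.

If $|t|\le1/N$, then $0\le K(t)\le N$, and \eqref{eq:cos} gives
\[
N-K(t)\ge8t^2\sum_{j=0}^{N-1}\big(j-\tfrac{N-1}2\big)^2=\tfrac23N(N^2-1)t^2\ge\tfrac12N^3t^2 .
\]
Put $w:=1-\cos2\pi s$, so that $8s^2\le w\le2$. Then
\[
N-K(t)\cos2\pi s=\big(N-K(t)\big)+K(t)w\ge\tfrac12\big(N-K(t)\big)+\tfrac14Nw\ge\tfrac14N^3t^2+2Ns^2 .
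\]
The integral is therefore at most
\[
e^{-\kappa N/2}+\int_{\R^2}e^{-\kappa(N^3t^2/4+2Ns^2)}\,ds\,dt=e^{-\kappa N/2}+\frac{\sqrt2\,\pi}{\kappa N^2}.\qedhere
\]
\end{proof}

We pass to a general root of unity by splitting the indices into residue classes, as is done in \cite{PSZ,FS}.

\begin{proof}[Proof of Lemma~\ref{lem:unity}]
Let $\alpha^k=1$, and put $d:=\deg(\alpha)\le k$. For $0\le r<k$ set
\[
U_r:=\sum_{\ell}\xi_{r+\ell k},\qquad V_r:=\sum_\ell\ell\,\xi_{r+\ell k},
\]
where $\ell\ge0$ runs over the integers with $r+\ell k\le n$. The pairs $(U_r,V_r)$ are independent. Each involves at least $\lfloor n/k\rfloor$ coefficients, so by Lemma~\ref{lem:local} it takes any given value with probability $O(n^{-2})$. Moreover,
\[
P(\alpha)=\sum_{r=0}^{k-1}U_r\alpha^r,\qquad\alpha P'(\alpha)=\sum_{r=0}^{k-1}(rU_r+kV_r)\alpha^r .
\]
Condition on the pairs with $r\ge d$. Since $1,\alpha,\dots,\alpha^{d-1}$ are linearly independent over $\Q$, the equations $P(\alpha)=P'(\alpha)=0$ allow at most one value of $U_r$ and of $rU_r+kV_r$, and hence of $(U_r,V_r)$, for each $r<d$. The probability that they hold is thus $O(n^{-2d})$.
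\end{proof}

\section{Open problems}

Two questions are not settled by this argument.

\begin{enumerate}
\item Feldheim and Sen expect their conclusion to hold for every non-constant law on $\Z$. For laws with very heavy tails, the extreme coefficients of $P$ may be divisible by $p$ with non-negligible probability, and Lemma~\ref{lem:finite} is no longer available. Can the method be adapted to this case?

\item Under the assumptions of Theorem~\ref{thm:main}, the lemmata above show that a double root which is neither $0$ nor a root of unity has probability $O(n^{-B})$ for every $B$. Is this probability exponentially small in $n$?
\end{enumerate}

\end{document}
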